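# Hypergraphs without a Berge pentagon: structure and asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximum number of edges in an $n$-vertex 3-uniform hypergraph with no Berge cycle of length five is $(1/(3\sqrt3)+o(1))n^{3/2}$. This settles asymptotically a problem of Bollobás and Győri. The main new ingredient is a structure theorem valid in every uniformity: after deleting $o(n^{3/2})$ edges, such a hypergraph is the vertex-disjoint union of a linear hypergraph and a "split" hypergraph. We also determine the asymptotics in uniformities 7 and 8, and show that in uniformity at least 9 the problem reduces to the linear case.

## 1. Introduction

A (Berge) cycle $C_k$, $k\ge2$, consists of distinct vertices $v_1,\dots,v_k$ and distinct edges $e_1,\dots,e_k$ with $v_i,v_{i+1}\in e_i$, where indices are taken modulo $k$. A hypergraph is *linear* if it has no $C_2$. Let $\mathrm{ex}_r(n,\mathcal F)$ be the maximum size of an $n$-vertex $r$-graph containing no cycle from $\mathcal F$.

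Bollobás and Győri [1] proved that
$$\Big(\frac1{3\sqrt3}+o(1)\Big)n^{3/2}\le \mathrm{ex}_3(n,C_5)\le\sqrt2\,n^{3/2}+4.5n .$$
The best previous upper bound we know of is $(0.254+o(1))n^{3/2}$, due to Ergemlidze, Győri and Methuku [5]. The constant $1/(3\sqrt3)\approx0.192$ was known to be correct in two special cases.

* Ergemlidze, Győri and Methuku [4] proved this for linear 3-graphs. Their extremal example is the *grid*: the vertices are the axis-parallel lines of $[q]^3$, and each point gives an edge.
* Cui, Győri, Zhang and Zhu [3] recently proved it for $\{C_3,C_4,C_5\}$-free 3-graphs, and for triangles in pentagon-free graphs, where they improved a bound of Lv, He and Lu [7].

We solve the unrestricted problem.

**Theorem 1.** $\displaystyle \mathrm{ex}_3(n,C_5)=\Big(\frac1{3\sqrt3}+o(1)\Big)n^{3/2}$.

The difficulty is that there are two unrelated extremal constructions, and a mixture might beat both. Moreover, the grid has $\Theta(n^{5/2})$ four-cycles, so the sparse removal lemma of Conlon, Fox, Sudakov and Zhao [2] does not apply to it. We show that the two kinds of structure essentially cannot share vertices.

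Call a hypergraph **split** if each edge is partitioned into two nonempty *sides*, each of size at most 4, so that in every cycle of length $2\le k\le5$, each pair $v_iv_{i+1}$ lies within one side of $e_i$.

**Theorem 2.** Fix $r\ge3$. Every $n$-vertex $C_5$-free $r$-graph $H$ contains a linear hypergraph $\mathcal L$ and a split hypergraph $\mathcal S$, on disjoint vertex sets, with $|H|=|\mathcal L|+|\mathcal S|+o(n^{3/2})$.

Theorem 2 also gives what appear to be the first asymptotic results for this problem with $r>3$.

**Theorem 3.**

1. For $r\in\{7,8\}$, $\mathrm{ex}_r(n,C_5)=(1+o(1))(n/r)^{3/2}$.
2. For $r\ge9$,
$$\mathrm{ex}_r(n,C_5)=\mathrm{ex}_r(n,\{C_2,C_5\})+o(n^{3/2})\le\Big(\frac{\sqrt2}{r(r-1)}+o(1)\Big)n^{3/2}.$$
3. For $r=4,5,6$, the ratio $\mathrm{ex}_r(n,C_5)/n^{3/2}$ lies, up to $o(1)$, in the respective intervals
$$\Big[\tfrac2{9\sqrt3},\tfrac1{\sqrt{48}}\Big],\qquad \Big[\tfrac1{\sqrt{108}},\tfrac1{\sqrt{80}}\Big],\qquad \Big[\tfrac1{\sqrt{216}},\tfrac1{\sqrt{192}}\Big].$$

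We do not determine the constants for $r=4,5,6$, or the order of magnitude for $r\ge9$.

### Notation and quoted results

For a matrix $M$, we write $\|M\|$ for the operator norm, $\|M\|_2$ for the Frobenius norm, and $\Sigma(M)$ for the sum of the entries. For a square matrix $g$, put
$$\mathcal C(g)=(g+g^T)^2-\tfrac12g^Tg .$$
On nonnegative matrices, $\mathcal C$ is entrywise monotone. Logarithms are natural. We use the following results.

**(A)** (Győri–Lemons [6].) For fixed $r\ge3$, $\mathrm{ex}_r(n,C_5)=O(n^{3/2})$.

**(B)** ([4, Theorem 1].) $\mathrm{ex}_3(n,\{C_2,C_5\})=n^{3/2}/(3\sqrt3)+O(n)$.

**(C)** ([3, Proposition 4.1], applied to $\sqrt N g$.) Let $g$ be a nonnegative $N\times N$ matrix such that all entries of $\mathcal C(g)$ are at most 1. If the support of $g+g^T$ is bipartite, then $\Sigma(g)\le\frac2{3\sqrt3}N^{3/2}$.

**(D)** (Dense weighted removal lemma [2, Theorem 4.1].) For every $\zeta>0$ there is $\delta>0$ with the following property. If $u$ is a symmetric $n\times n$ matrix with entries in $[0,1]$ and $\operatorname{tr}u^5\le\delta n^5$, then one can replace a symmetric set of entries, of total value at most $\zeta n^2$, by zeros so that the support has no closed 5-walk.

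## 2. A regularity lemma

The lemma below combines the sparse regularity approach of [2] with the usual iteration for strong regularity. A similar iteration is used in [3].

Call an $n\times n$ zero-one matrix $F$ *$D$-sparse* if for both $E\in\{F,F^T\}$ we can write $E^TE=U+\Delta$, where $U$ is symmetric with entries in $[0,D]$ and $\|\Delta\|\le D\sqrt n$. For a partition $\mathcal P$ of $[n]$, let $\Pi_{\mathcal P}$ be the orthogonal projection that averages over each part. Put $E_{\mathcal P}=\Pi_{\mathcal P}E\Pi_{\mathcal P}$.

**Lemma 4.** Given $D,\eta>0$ and a function $\varepsilon:\mathbb N\to(0,1]$, there is $L$ such that the following holds for $n\ge L$. For every $D$-sparse $F$ there are a partition $\mathcal P$ with $k\le L$ parts and a refinement $\mathcal Q$ such that, for both $E\in\{F,F^T\}$,
$$\|E-E\Pi_{\mathcal Q}\|\le\varepsilon(k)\sqrt n,\qquad \|E\Pi_{\mathcal Q}-E_{\mathcal P}\|_2\le\eta\sqrt n,\qquad \|E_{\mathcal P}\|_2^2\le2Dn .$$

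*Proof.* For any partition with $k\le\sqrt n$ parts,
$$\|E_{\mathcal P}\|_2^2\le\operatorname{tr}(\Pi_{\mathcal P}E^TE)\le Dn+kD\sqrt n\le2Dn .$$

Fix $\delta>0$. Since $\|U\|_2\le Dn$, the matrix $U$ has at most $D^2/\delta^2$ eigenvalues of modulus at least $\delta n$. The corresponding orthonormal eigenvectors have entries of modulus at most $D/(\delta\sqrt n)$. Partition $[n]$ according to these entries, rounded down to multiples of $\delta/(D\sqrt n)$. The number of parts is bounded, and the associated projection satisfies $\|(I-\Pi)U\|\le2\delta n$. Hence
$$\|E(I-\Pi)\|^2\le2\delta n+D\sqrt n,$$
and this bound persists under refinement.

We can therefore construct successive refinements $\mathcal P_1,\mathcal P_2,\dots$, with projections $\Pi_j$ and with numbers of parts $k_j$ bounded independently of $n$, such that for both choices of $E$,
$$\|E-E\Pi_{j+1}\|\le\min\{\varepsilon(k_j),\ \eta/(2\sqrt{k_j})\}\sqrt n .$$
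By Pythagoras, some bounded $j$ satisfies $\|F_{\mathcal P_{j+2}}-F_{\mathcal P_j}\|_2\le\eta\sqrt n/2$. Take $\mathcal P=\mathcal P_j$ and $\mathcal Q=\mathcal P_{j+1}$. Then
$$E\Pi_{j+1}-E_{\mathcal P_j}=(E-\Pi_{j+2}E)\Pi_{j+1}+(E_{\mathcal P_{j+2}}-E_{\mathcal P_j})\Pi_{j+1}.$$
Both terms have Frobenius norm at most $\eta\sqrt n/2$, the first because its rank is at most $k_{j+1}$. ∎

## 3. The separation lemma

Two vertices of a hypergraph are *adjacent* if some edge contains both.

**Lemma 5.** Let $T$ be a linear $C_5$-free 3-partite 3-graph on at most $n$ vertices, with parts $X,Y,Z$.

(a) If $x'y'z\in T$ and $y\in Y\setminus\{y'\}$, then one of the pairs $yx'$, $yy'$ has at most two common neighbours in $Z$.

(b) $\sum_v d(v)^2=O(n^2)$.

(c) There are at most $5|T|$ pairwise adjacent triples.

*Proof.* (a) Suppose not. Choose a common neighbour $z_1\in Z\setminus\{z\}$ of $y,x'$ with $x'yz_1\notin T$. Choose a common neighbour $z_2\in Z\setminus\{z,z_1\}$ of $y,y'$. Then $y,z_1,x',y',z_2$ is a $C_5$.

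(b) By (a), each ordered pair of distinct edges $xyz,x'y'z$ gives a path $yzx'$ or $yzy'$ whose ends have at most two common neighbours in $Z$. The path determines the pair of edges. Thus $\sum_{z\in Z}d(z)(d(z)-1)\le2n^2$, and likewise for $X$ and $Y$.

(c) Fix $x\in X$. Consider the graph of adjacent pairs $yz$ of neighbours of $x$ with $xyz\notin T$. A subgraph of minimum degree at least 3 would contain a path $yzy'z'$ with $xyz'\notin T$, and this path forms a $C_5$ with $x$. So the graph has at most $4d(x)$ edges. Sum over $x$ and add the edges of $T$. ∎

The next lemma is the heart of the paper.

**Lemma 6.** Let $X,Y,Z,W$ be disjoint subsets of $[n]$. Let $T$ be a linear 3-partite 3-graph with parts $X,Y,Z$, and let $P$ be a bipartite graph between $X$ and $W$. Suppose that the hypergraph $T\cup P$ has no $C_5$, and no $C_4$ using an edge of $P$. Then
$$\sum_{x\in X}\min\{d_T(x),d_P(x)\}=o(n^{3/2}).$$

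*Proof.* Suppose the sum is $\Omega(n^{3/2})$ for arbitrarily large $n$. The sum of squared degrees is $O(n^2)$ in $T$ by Lemma 5, and in $P$ because $P$ is $C_4$-free. So deleting $O(n^{3/2}/D)$ edges makes both maximum degrees at most $D\sqrt n$. Taking $D$ large and shrinking $X$, we may assume for some constant $c>0$ that
$$|X|\ge cn,\qquad d_T(x),\,d_P(x)\ge c\sqrt n\quad\text{for all }x\in X.$$
Implicit constants below depend only on $c$ and $D$.

For each $k$, put $\delta=c^2/(2k)$. Let $\gamma$ be a sufficiently small multiple of $\delta^3$, and let $\varepsilon=\varepsilon(k)$ be a sufficiently small multiple of $\gamma^8$. Regard $P$ as an $n\times n$ matrix supported on $X\times W$. It is $D$-sparse. Apply Lemma 4 with this function $\varepsilon$ and with $\eta=c^{3/2}/4$. Put
$$\Pi=\Pi_{\mathcal Q},\qquad Q=P(I-\Pi),\qquad\text{so that }\|Q\|\le\varepsilon\sqrt n .$$

All but $cn/4$ rows of $P\Pi$ are within distance $c/2$ of the corresponding row of $P_{\mathcal P}$. Hence there is $X'\subseteq X$, of size at least $cn/(2k)$, whose rows in $P\Pi$ are at pairwise distance at most $c$. Each such row has sum at least $c\sqrt n$, and so has norm at least $c$. Therefore
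$$(P\Pi P^T)_{xx'}\ge c^2/2\qquad(x,x'\in X').\tag{1}$$

Keep only the edges of $T$ that meet $X'$. There are at least $\delta n^{3/2}$ of them. Let $A,M,B$ be the adjacency matrices of this 3-graph on $X'\times Y$, $Y\times Z$ and $Z\times X'$, padded with zeros, and let $d$ denote its degrees. By the assumption on 4-cycles, $A^TP$ and $BP$ have entries at most 1. Thus
$$\|A^TQ\|_2\le n,\qquad\|BQ\|_2\le n .$$

The trace $\operatorname{tr}(AMBPP^T)$ counts closed walks $x,y,z,x',w$. Suppose $x\ne x'$. If the three edges of $T$ involved are distinct, we get a $C_5$. Otherwise, omitting $y$ or $z$ gives a $C_4$ using $P$. So $x=x'$, and Lemma 5(c) shows that the trace is $O(n^2)$. Since $PP^T=P\Pi P^T+QQ^T$, inequality (1) gives
$$\tfrac{c^2}2\,\Sigma(AN)\le|\operatorname{tr}(Q^TANQ)|+O(n^2)\tag{2}$$
for every matrix $N$ with $0\le N\le MB$ entrywise.

Let $N_0$ be obtained from $MB$ by replacing all entries larger than 2 by zero.

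*Case 1: $\Sigma(N_0)\ge\gamma^4n^2$.* The sum $b(y)$ of row $y$ of $N_0$ is at most $D\sqrt n\,d(y)$. By Cauchy–Schwarz,
$$\Sigma(AN_0)=\sum_yd(y)b(y)\ge\frac{\sum_yb(y)^2}{D\sqrt n}\ge\frac{\gamma^8}{D}n^{5/2}.$$
On the other hand,
$$|\operatorname{tr}(Q^TAN_0Q)|\le\|A^TQ\|_2\|N_0\|_2\|Q\|\le2\varepsilon n^{5/2}.$$
This contradicts (2).

*Case 2: $\Sigma(N_0)<\gamma^4n^2$.* Let $R$ consist of the off-diagonal entries of $MM^T$ that exceed 2. If a path $yzy'$ is counted by $R$ and $x'y'z\in T$, then $yzx'$ is counted by $N_0$, by Lemma 5(a). This map is injective, so $\Sigma(R)<\gamma^4n^2$.

Thus at most $\gamma^2n$ rows of $R$ have sum exceeding $\gamma^2n$. Replace the corresponding rows of $M$ by zero, obtaining $M_1$. Then $M_1M_1^T=U+R_1$, where $U$ has entries in $[0,2]$ and $\|R_1\|\le\gamma^2n+D\sqrt n$.

The matrix $E=A^TQ$ satisfies $\|E\|\le D\varepsilon n$. Hence
$$\|M_1^TE\|_2^2\le\|U\|_2\|E\|\|E\|_2+\|R_1\|\|E\|_2^2=O(\gamma^2n^3).$$
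Taking $N=M_1B$, we obtain
$$|\operatorname{tr}(Q^TANQ)|\le\|M_1^TE\|_2\|BQ\|_2=O(\gamma n^{5/2}).$$

The matrix $M_1$ has at least $(\delta-D\gamma^2)n^{3/2}\ge\delta n^{3/2}/2$ nonzero entries $yz$. Over these entries, the sums of $1/d(y)$ and of $1/d(z)$ are each at most $n$. Hölder's inequality gives
$$\Sigma(AN)=\sum_{yz\in M_1}d(y)d(z)\ge(\delta/2)^3n^{5/2}.$$
This again contradicts (2). ∎

## 4. Proof of Theorem 2

Fix $K\ge5$. Call a pair of vertices *heavy* if it lies in at least $K$ edges of $H$, and *light* otherwise. By (A), the number $h$ of heavy pairs is $O_r(n^{3/2}/K)$. We obtain the required structure by deleting $O_r(h)+o(n^{3/2})$ edges. Since $K$ is arbitrary, this proves the theorem.

When constructing a $C_5$, we need not assign edges to heavy pairs, because such edges can be chosen greedily at the end.

A *light triangle* is a triple whose three pairs are light. For $x\in e\in H$, call $(x,e)$

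* *triangular* if $x$ lies in a light triangle contained in $e$;
* *flexible* if there are distinct $w,t\in e\setminus\{x\}$ such that $xw$ is light and one of $tx,tw$ lies in an edge other than $e$.

Let $a(x)$ and $b(x)$ count the triangular and the flexible incidences at $x$.

**Lemma 7.** $\sum_x\min\{a(x),b(x)\}=o(n^{3/2})$.

*Proof.* For each triangular $(x,e)$, fix a light triangle $xyz\subseteq e$. For each flexible $(x,e')$, fix $w,t$ as above and an edge $e''\ne e'$ containing $tx$ or $tw$. Call these two incidences *compatible* if $e\notin\{e',e''\}$ and $\{y,z\}\cap\{w,t\}=\emptyset$.

A flexible incidence at $x$ is incompatible with at most $2K+2$ triangular incidences at $x$. So we can match them into at least $\min\{a(x),b(x)\}-2K-2$ compatible couples.

Independently give each vertex a uniformly random label from $\{X,Y,Z,W,R\}$, and *reserve* each edge with probability $1/2$. Keep a couple if $x,y,z,w,t$ have labels $X,Y,Z,W,R$ respectively, $e''$ is reserved, and $e,e'$ are not. Some outcome keeps a constant fraction of the couples.

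Two couples *conflict* if their sets $\{e,e'\}$ meet, or if their sets of light pairs $\{xy,xz,yz,xw\}$ meet. Each couple has $O_{r,K}(1)$ conflicts. So we can retain a further constant fraction with no conflicts.

Let $T$ and $P$ consist of the retained triples $xyz$ and pairs $xw$. Then $T$ is linear. Every cycle of $T\cup P$ gives a cycle of $H$ that avoids reserved edges and vertices labelled $R$. If it is a 4-cycle using $xw\in P$, then inserting $t$, using $e'$ and $e''$, gives a $C_5$. So Lemma 6 applies and shows that there are $o(n^{3/2})$ retained couples. ∎

**Step 1: edges containing a light triangle.** Let $\mathcal L$ consist of the edges that share no pair with another edge. This hypergraph is linear.

Suppose $e\notin\mathcal L$ contains a light triangle $xyz$. Some pair in $e$ lies in another edge. If such a pair meets the triangle, call it $xt$ and choose $w\in\{y,z\}\setminus\{t\}$. Otherwise call it $wt$; then $xw$ lies only in $e$, so it is light. In both cases $(x,e)$ is both triangular and flexible. By Lemma 7, there are $o(n^{3/2})$ such edges. Delete them.

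**Step 2: edges containing no light triangle.** A *corner* is an ordered triple $(a,b,c)$ of distinct vertices with $ab,bc$ heavy and $a,c$ adjacent.

There are $O_r(h)$ corners. To see this, consider the adjacency graph on the heavy neighbours of $b$. In a subgraph of minimum degree greater than $2r$, we could greedily find a path of length 3 using distinct edges of $H$, by choosing each new vertex outside the edges already used. Together with $b$, this gives a $C_5$. So the graph is $2r$-degenerate, and the bound follows.

If $e$ has no light triangle, the graph of heavy pairs on $e$ has independence number at most 2. Suppose this graph is connected. Then it has a Hamilton path, by the Chvátal–Erdős theorem.

* If $r\ge5$, five consecutive vertices of this path, closed up using $e$, give a $C_5$.
* If $r=4$, the path $abcd$ is determined by the corner $(a,b,c)$. Indeed, a second such edge with path $abcd'$ gives the 5-cycle $a,b,d',c,d$.
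* If $r=3$, the path is itself a corner.

Delete these $O_r(h)$ edges.

In each remaining edge outside $\mathcal L$, the heavy pairs form two disjoint cliques covering the edge. Each has at most four vertices, as there is no heavy 5-cycle. Take these cliques as the sides, and call this family of edges $\mathcal S$.

**Step 3: making $\mathcal S$ split.** A *bad cycle* is a cyclic sequence of 2 to 5 distinct vertices with at least one light step, in which the light steps are assigned distinct edges of $\mathcal S$ containing them. If there is no bad cycle, then $\mathcal S$ is split.

A bad cycle has length at most 4. If an assigned edge has a vertex $t$ outside the cycle, we may insert $t$ into the corresponding step. This replaces a light step by one heavy and one light step, and gives a longer bad cycle. So a longest bad cycle $Z$ contains all vertices of its assigned edges.

If $|Z|=r$, then $Z$ crosses between the sides of its unique assigned edge at least twice, which is impossible. Hence $r=3$ and $|Z|=4$. In particular, $\mathcal S$ is already split when $r\ge4$.

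For $r=3$, make the following deletions from $\mathcal S$, in order.

(i) *Delete all edges sharing a light pair with another edge of $\mathcal S$.* For an ordered heavy pair $(u,u')$, at most two vertices $v$ have $uu'v\in\mathcal S$ with $uv$ in another edge of $\mathcal S$. Indeed, suppose $v_1,v_2,v_3$ do, with other edges $uv_ip_i$. We may assume $v_2\ne p_1$. One of $up_1,p_1v_1$ is heavy, so $u,p_1,v_1,u',v_2$ is a $C_5$. Thus we delete at most $4h$ edges. Each light pair now lies in at most one edge of $\mathcal S$.

(ii) *Delete all edges containing a light pair $ac$ for which some $(a,b,c)$ is a corner.* There are $O(h)$ of these.

(iii) *Delete all pairs of edges $uu'v,uu'v'$ with $uu'$ and $vv'$ heavy.* Each heavy pair $vv'$ admits at most one such $uu'$. A second pair $ww'$ would be disjoint from $uu'$ by (i), and would give the 5-cycle $v,u,u',v',w$. Thus we delete at most $2h$ edges.

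Suppose a bad cycle survives, and let $Z$ be a longest one. If $Z$ has just one assigned edge $uu'v$, with $uu'$ heavy, then we may write $Z=u,v,p,u'$ with $vp$ and $pu'$ heavy. This is excluded by (ii).

Otherwise, by (i), the assigned edges are exactly two triples $uu'v,uu'v'$ with $uu'$ heavy. At most one of $vu,vu'$ is a step of $Z$, so $vv'$ is a step. It lies in neither assigned edge, so it is heavy. This is excluded by (iii). Hence $\mathcal S$ is split.

**Step 4: separating the two parts.** Every incidence of $\mathcal L$ is triangular, and every incidence of $\mathcal S$ is flexible. By Lemma 7,
$$\sum_x\min\{d_{\mathcal L}(x),d_{\mathcal S}(x)\}=o(n^{3/2}).$$
At each vertex, delete all incident edges of the less frequent kind. The two remaining hypergraphs are vertex-disjoint. ∎

## 5. Counting in split hypergraphs

Let $\mathcal S$ be a split $r$-graph with $m$ edges and at most $n$ vertices. Its *cross graph* $G$ joins two vertices if they lie on opposite sides of an edge. By the condition on 2-cycles, each pair $xy\in G$ lies in a unique edge $e(xy)$ of $\mathcal S$. Call a walk $xyz$ in $G$ *proper* if $e(xy)\ne e(yz)$.

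**Lemma 8.**

(a) $G$ has no closed 5-walk.

(b) Let $xyz$ be proper, and let $xy'z'$ be a walk in $G$ such that $z'$ equals $z$ or is adjacent to $z$ in $\mathcal S$. Then $e(xy')=e(xy)$ and $e(y'z')=e(yz)$.

*Proof.* A closed walk with at most five steps in $\mathcal S$ gives a closed walk of length at most 10 in the vertex–edge incidence graph. Modulo 2, this is a sum of cycles of length at most 10. For any edge $e$ and side $A$ of $e$, each such cycle uses zero or two incidences between $e$ and $A$. So the original walk crosses between the sides of each edge an even number of times. This proves (a).

In (b), part (a) shows that $zz'\notin G$. The parity statement then gives $\{e(xy'),e(y'z')\}=\{e(xy),e(yz)\}$. If $e(xy')=e(yz)$, this edge contains $xy$ and so equals $e(xy)$, a contradiction. ∎

In particular, two vertices are joined by at most four proper walks. Hence $\sum_yd(y)(d(y)-1)\le4n^2$. It follows that
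$$\text{deleting }O(n^{3/2}/D)\text{ edges makes all degrees at most }D\sqrt n.\tag{3}$$

Let $\sigma(e,x)$ be the size of the side of $e$ containing $x$, and put
$$w(x)=\sum_{e\ni x}\frac1{\sigma(e,x)},\qquad\text{so that }\sum_xw(x)=2m .$$
Let $p_r$ be the smallest possible product of the two side sizes. For $r=3,\dots,8$ it equals $2,3,4,8,12,16$.

**Proposition 9.** $m\le\big((4rp_r)^{-1/2}+o(1)\big)n^{3/2}$.

*Proof.* Let $N_2(x)$ be the set of ends of 2-walks from $x$ in $G$. By Lemma 8(a), $|N_2(x)|+|N_2(y)|\le n$ for $xy\in G$. Averaging over the cross pairs of each edge and summing gives
$$\sum_xw(x)|N_2(x)|\le mn .$$

Write $w(A)$ for the mean of $w$ on a side $A$, and $B(e,x)$ for the side of $e$ opposite to $x$. By Lemma 8(b) and the inequality $r-\sigma\ge p_r/\sigma$,
$$|N_2(x)|\ge\sum_{xyz\text{ proper}}\frac1{\sigma(e(xy),y)}\ge\sum_{e\ni x}\big(p_r\,w(B(e,x))-r\big).$$
Since $\sum_x w(x)d(x)=O(n^2)$, we obtain
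$$rp_r\sum_{e=A\cup B}w(A)w(B)\le mn+O(n^2).$$
By convexity, $\sum_e(1/w(A)+1/w(B))\le n$. The AM–GM inequality therefore gives $\sum_ew(A)w(B)\ge4m^3/n^2$, and the result follows. ∎

This bound is sharp for $r=8$. The next two sections give sharp bounds for $r=3$ and $r=7$.

## 6. Split 3-graphs

**Proposition 10.** A split 3-graph has at most $(1/(3\sqrt3)+o(1))n^{3/2}$ edges.

A split 3-graph may contain $C_3$ and $C_4$, so the extremal theorems of [3] do not apply as stated. We follow the strategy of that paper and reduce to its matrix inequality (C). Put $c_0=2/(3\sqrt3)$.

**Lemma 11.** Let $g$ be a nonnegative $N\times N$ matrix such that all entries of $\mathcal C(g)$ are at most 1. If the support of $g+g^T$ has no closed 5-walk, then $\Sigma(g)\le c_0N^{3/2}+100$.

*Proof.* Suppose not, and pass to a principal submatrix maximizing $\Sigma(g)-c_0N^{3/2}$. The entries of $g$ are at most 1, so $N>10$. By maximality, each row of $s=g+g^T$ has sum at least
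$$c_0\big(N^{3/2}-(N-1)^{3/2}\big)\ge\sqrt{(N-1)/3}.$$
Also $\sum_zs_{xz}^2\le2\,\mathcal C(g)_{xx}\le2$. By Cauchy–Schwarz, the support graph has minimum degree at least $(N-1)/6>N/9$.

Next, $N\ge\operatorname{tr}\mathcal C(g)\ge\frac34\|s\|_2^2$. So $s$ has at least $(2c_0N^{3/2})^2/(4N/3)=4N^2/9$ nonzero entries. Some edge $xy$ of the support therefore has degree sum at least $8N/9$.

The neighbourhoods of $x$ and $y$ are disjoint, so every vertex has a neighbour in their union. Thus $N_2(x)\cup N_2(y)$ contains every vertex. Both sets are independent, since there is no closed 5-walk. Hence the support is bipartite, contradicting (C). ∎

*Proof of Proposition 10.* By (3), we may assume that all degrees are $O(\sqrt n)$. Let $F_{xy}=1$ if some edge has $x$ in its side of size two and $\{y\}$ as its other side, and let $F_{xy}=0$ otherwise. Then $\Sigma(F)=2m$, and $G=F+F^T$ is the adjacency matrix of the cross graph.

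Improper 2-walks contribute a symmetric matrix with row sums $O(\sqrt n)$ to $G^2$. By Lemma 8(b), two vertices are joined by at most two proper walks. If there are two, the middle vertices form a common side of the two edges, so each walk has coefficient $1/2$ in $\mathcal C(F)$. Consequently:

* $F$ is $O(1)$-sparse, and $\operatorname{tr}G^4=O(n^2)$;
* $\mathcal C(F)$ is the sum of a matrix with entries at most 1 and a nonnegative matrix with row sums $O(\sqrt n)$.

Fix a large $\Theta$, and then a sufficiently small $\eta>0$. Implicit constants will not depend on $\Theta$ or $\eta$. Apply Lemma 4 with $\varepsilon(k)=\eta^2/k$, and write $\Pi=\Pi_{\mathcal Q}$.

*Bounding $\mathcal C(F_{\mathcal P})$.* Let $z_x\in\mathbb R^{2n}$ consist of row $x$ of $F\Pi$ and row $x$ of $F^T\Pi$. Define $\bar z_x$ in the same way from $F_{\mathcal P}$ and $F_{\mathcal P}^T$. Consider the bilinear form
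$$\beta\big((a,b),(a',b')\big)=\langle a+b,a'+b'\rangle-\tfrac12\langle b,b'\rangle .$$
Then $\beta(\bar z_x,\bar z_y)=\mathcal C(F_{\mathcal P})_{xy}$. The matrix $(\beta(z_x,z_y))$ differs from $\mathcal C(F)$ by $O(\varepsilon(k)n)$ in operator norm.

Call $x$ *good* if $\|z_x-\bar z_x\|^2\le\eta$. All but $2\eta n$ vertices are good. Discard the parts of $\mathcal P$ with fewer than $\eta n/k$ good vertices. Together they contain at most $3\eta n$ vertices.

For a retained part $i$, let $z^{(i)}$ be the mean of $z_x$ over its good vertices. Averaging over the good vertices of two retained parts, possibly equal, gives
$$\beta(z^{(i)},z^{(j)})\le1+O(\eta)$$
for large $n$. For nonnegative $z$ we have $\|z\|^2\le2\beta(z,z)$, so $\|z^{(i)}\|=O(1)$. Moreover, $z^{(i)}$ is within $\sqrt\eta$ of the common value of $\bar z_x$ on part $i$. Hence
$$\mathcal C(F_{\mathcal P})_{xy}\le1+O(\sqrt\eta)\qquad\text{for all retained }x,y.\tag{4}$$

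*Removing closed 5-walks.* Put $G'=\Pi G\Pi$. Then $\|G-G'\|=O(\eta\sqrt n)$ and $\operatorname{tr}(G')^4\le\operatorname{tr}G^4$. Since $\operatorname{tr}G^5=0$, telescoping and Hölder's inequality for Schatten norms give
$$\operatorname{tr}(G')^5\le5\|G-G'\|\operatorname{tr}G^4=O(\eta n^{5/2}).$$

Define $u=\min\{\sqrt n\,G_{\mathcal P}/\Theta,1\}$ entrywise, and define $u'$ in the same way from $G'$. Since $\|G'-G_{\mathcal P}\|_2\le2\eta\sqrt n$, we have $\sum_{x,y}|u_{xy}-u'_{xy}|=O(\eta n^2)$. Therefore
$$\operatorname{tr}u^5\le\operatorname{tr}(u')^5+O(\eta n^5)=O(\eta n^5).$$
As $\eta$ is small, (D) applies to $u$ with $\zeta=\Theta^{-2}$.

In $F_{\mathcal P}$, replace the following entries by zero.

* Entries where $G_{\mathcal P}>\Theta/\sqrt n$. Their sum is $O(n^{3/2}/\Theta)$, since $\|G_{\mathcal P}\|_2^2=O(n)$.
* Other entries selected by (D). Their sum is at most $n^{3/2}/\Theta$.
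* Entries involving a discarded vertex. Their sum is $O(\eta n^{3/2})$.

By (4), after division by $1+O(\sqrt\eta)$ the resulting matrix satisfies the hypotheses of Lemma 11. Thus
$$2m=\Sigma(F_{\mathcal P})\le\big(c_0+O(\Theta^{-1}+\sqrt\eta)\big)n^{3/2}.$$
The error term can be made arbitrarily small. ∎

## 7. Split 7-graphs

**Proposition 12.** A split 7-graph has at most $(1+o(1))(n/7)^{3/2}$ edges.

*Proof.* By (3), assume all degrees are $O(\sqrt n)$, and discard isolated vertices. Define a random walk as follows. From $x_i$, choose an edge $e_i\ni x_i$ with probability $1/(\sigma(e_i,x_i)w(x_i))$. Then choose $x_{i+1}$ uniformly in the opposite side.

The walk is reversible, with stationary distribution $w/(2m)$. All expectations and inner products refer to the stationary walk. Let $\Gamma$ be its transition operator, and put
$$S=I+\Gamma+\Gamma^2,\qquad s_i=\sigma(e_i,x_i)\in\{3,4\},$$
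$$\theta(x)=\Pr(s_0=4\mid x_0=x),\qquad\mu=\mathbb E\,\theta(1-\theta),\qquad\ell=\log(4/3).$$

*Counting walks.* Fix $x_0$. A sequence $(e_0,x_1,e_1,x_2,e_2)$ has probability $1/(144\,s_2\,w(x_0)w(x_1)w(x_2))$. There are $O(n)$ sequences with $e_0=e_1$ or $e_1=e_2$.

Among the other sequences, $e_2$ determines $e_0$ and $e_1$, by Lemma 8(b). Two distinct edges intersect within one side of each. So the three edges determine the $s_i$, and they allow at most $\min\{7-s_0,s_1\}\min\{7-s_1,s_2\}$ choices of $(x_1,x_2)$. Therefore
$$\mathbb E[\Lambda\,w(x_0)w(x_1)w(x_2)\mid x_0]\le m':=m+O(n),\tag{5}$$
where
$$\Lambda=\frac{144\,s_2}{\min\{7-s_0,s_1\}\min\{7-s_1,s_2\}}=48\Big(\frac43\Big)^{\mathbf 1[s_1=s_2=4]-\mathbf 1[s_0=3,\ s_1=4]} .$$

Put $\nu=(2+3\theta)/7$ and $\omega=S\nu$. Then $\nu\ge2/7$, $\mathbb E\nu=1/2$ and $\mathbb E\omega=3/2$. We also have
$$\mathbb E\big[\nu(x_0)\mathbf 1[s_0=3]\big]=\frac{1+3\mu}7,\qquad\Pr(s_0=s_1=3)=\Pr(s_1=s_2=4)=\mu .$$
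It follows that $\mathbb E[\nu(x_0)\log\Lambda]\ge\frac12\log48-\ell(1-\mu)/7$. Take logarithms in (5), apply Jensen's inequality, and average against $\nu$. This gives
$$\mathbb E[\omega\log w]\le\tfrac12\log(m'/48)+\ell(1-\mu)/7.\tag{6}$$

*An entropy estimate.* Let $\Phi(t)=t\log t$. We claim that
$$\mathbb E\,\Phi(\omega)\le\tfrac12\big(\Phi(9/7)+\Phi(12/7)\big)+\ell\mu/7.\tag{7}$$

Put $f=\theta-1/2$ and $z=Sf$, so that $\omega=3/2+3z/7\ge6/7$. The variable $\chi=s_0-7/2=\pm1/2$ satisfies
$$\mathbb E[\chi\mid x_0]=f(x_0),\qquad\mathbb E[\chi\mid x_1]=-f(x_1).$$
So for every function $g$,
$$\langle f,g\rangle=\tfrac12\mathbb E\big[\chi\,(g(x_0)-g(x_1))\big]\le\tfrac14\sqrt{2\langle g,(I-\Gamma)g\rangle}.$$

On $[-1,1]$ we have
$$(1-\lambda)(1+\lambda+\lambda^2)^2=(1-\lambda^3)(1+\lambda+\lambda^2)\le2 .$$
For $\lambda\le0$ the two factors on the right are at most 2 and 1. For $\lambda\ge0$ their product is at most $1+2(\lambda-\lambda^4)<2$. Taking $g=Sz$ and using the spectral theorem, we conclude that $\mathbb Ez^2\le1/4$.

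Next let $\xi=z-f=\Gamma(I+\Gamma)f$. Then $|\xi|\le1$ and $\mathbb E\xi=0$. Since $((I+\Gamma)f)(x_1)=\mathbb E[f(x_0)-\chi\mid x_1]$, we have $\mathbb E|\xi|\le\mathbb E|f(x_0)-\chi|=2\mu$. So the negative part satisfies $\mathbb E\xi_-\le\mu$. Whenever $z<-1/2$,
$$z^2-1/4\le\xi_-+\xi_-^2\le2\xi_- .$$

Let $L$ be the affine function agreeing with $\Phi$ at $9/7$ and $12/7$. Then
$$\Phi(\omega)-L(\omega)=\tfrac9{49}\,\kappa(\omega)\,(z^2-1/4),$$
where $\kappa(t)$ is the second divided difference of $\Phi$ at $9/7,12/7,t$. The function $\kappa$ is positive and decreasing, because $\Phi''>0>\Phi'''$. Also $\kappa(6/7)=0.396\ldots$ and $\kappa(12/7)=0.319\ldots$.

Replacing $\kappa(\omega)$ by $\kappa(12/7)$ can decrease the displayed expression only when $z<-1/2$. Hence
$$\mathbb E\,\Phi(\omega)-L(3/2)\le\tfrac9{49}\big(\kappa(12/7)\,\mathbb E(z^2-1/4)+0.08\cdot2\mu\big)\le0.03\mu\le\ell\mu/7 .$$
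This proves (7).

*Conclusion.* By Jensen's inequality,
$$\frac n{2m}\ge\mathbb E\frac1w\ge\frac32\exp\Big(-\frac23\,\mathbb E[\omega\log w+\Phi(\omega)]\Big).$$
Substituting (6) and (7), we get
$$\Big(\frac{3m}n\Big)^3\le\frac{m'}{48}\Big(\frac43\Big)^{2/7}\Big(\frac97\Big)^{9/7}\Big(\frac{12}7\Big)^{12/7}=\frac{27}{343}\,m' .$$
Since $m'=m+O(n)$, the proposition follows. ∎

## 8. Linear hypergraphs

The following proof adapts a colouring argument from [4].

**Proposition 13.** For $r\ge3$, $\displaystyle\mathrm{ex}_r(n,\{C_2,C_5\})\le\Big(\frac{\sqrt2}{r(r-1)}+o(1)\Big)n^{3/2}$.

*Proof.* Let $H$ be linear and $C_5$-free, with $m$ edges. We first note that $H$ has $O(m)$ copies of $C_3$. Randomly 3-colour the vertices, choose a random triple in each edge, and keep the triples having all three colours. Each $C_3$ survives with probability bounded away from zero, so Lemma 5(c) gives the claim.

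For a vertex $x$, let $\mathcal F_x$ consist of the edges $f\not\ni x$ that contain exactly one neighbour $y$ of $x$. Put $f^\circ=f\setminus\{y\}$, and colour $f$ by the edge containing $xy$. An edge that avoids $x$ and contains two neighbours of $x$ gives a $C_3$. Hence
$$\sum_x|\mathcal F_x|\ge(r-1)\sum_yd(y)^2-O(m)\ge\frac{(r-1)r^2m^2}n-O(m).$$

For fixed $x$, let $t(z)$ be the number of sets $f^\circ$ containing $z$. Call $z$ *shared* if $t(z)\ge2$.

Suppose $f^\circ$ has at least two shared vertices. Two other members of $\mathcal F_x$ through distinct vertices of $f^\circ$ must have the same colour, since otherwise they form a $C_5$ with $f$ and their two colours. So all other members meeting $f^\circ$ have a single colour. By linearity, $t(z)\le r$ on $f^\circ$.

If in addition some $z\in f^\circ$ has $t(z)\ge3$, then two members through $z$ form a $C_3$ with their common colour. Each $C_3$ accounts for $O(1)$ such pairs $(x,f)$.

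Thus, apart from $O(m)$ pairs $(x,f)$, either $f^\circ$ has at most one shared vertex or $t\le2$ on $f^\circ$. In both cases $\sum_{z\in f^\circ}1/t(z)\ge(r-1)/2$. For each $x$, these sums total at most $n$. Therefore
$$n^2\ge\frac{r^2(r-1)^2m^2}{2n}-O(m),$$
which gives the result. ∎

## 9. Proofs of Theorems 1 and 3

**Upper bounds.** Apply Theorem 2, and let $\mathcal L$ and $\mathcal S$ have $n_1$ and $n_2$ vertices, where $n_1+n_2\le n$. For $r=3$, (B) and Proposition 10 give
$$|H|\le\frac{n_1^{3/2}+n_2^{3/2}}{3\sqrt3}+o(n^{3/2})\le\frac{n^{3/2}}{3\sqrt3}+o(n^{3/2}).\tag{8}$$

For $4\le r\le8$, argue in the same way using Propositions 9, 12 and 13. In each case the constant for linear hypergraphs is smaller than the constant for split hypergraphs. For $r\ge9$, a split $r$-graph has no edges, so $|H|=|\mathcal L|+o(n^{3/2})$ and Proposition 13 applies.

**Lower bounds.** We use blow-ups, as in [1]. Let $a\le b$ be of order $n$. Points and lines of a projective plane give a $C_4$-free bipartite graph with parts of sizes at most $a$ and $b$, and with $(1-o(1))a\sqrt b$ edges.

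Replace the vertices of the first part by disjoint $s$-sets and those of the second by disjoint $t$-sets, where $s,t\le4$ and $s+t=r$. Each graph edge becomes an $r$-edge. In a Berge $C_5$, the steps between different sets would form a closed trail of length at most 5 in the graph, so there are no such steps. All five vertices would then lie in one set, which is impossible.

The following choices give the stated lower bounds.

* For $r=3,4,5$, take $s=r-1$, $t=1$, $a=\lfloor2n/(3(r-1))\rfloor$ and $b=\lfloor n/3\rfloor$.
* For $r=6,7,8$, take $s=4$, $t=r-4$ and $a=b=\lfloor n/r\rfloor$. ∎

Near equality in (8) forces $\min\{n_1,n_2\}=o(n)$. Thus every asymptotically extremal $C_5$-free 3-graph becomes either linear or split after deleting $o(n^{3/2})$ edges. The grid and the Bollobás–Győri blow-up show that both alternatives occur.
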